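\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\qtr}{\mathfrak{qtr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Koszulity of the Yang--Baxter Lie algebras]
{A short proof of Koszulity for the Lie algebras of the
classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi, Enriquez, Etingof and Rains showed that the enveloping
algebras of the Yang--Baxter Lie algebras $\tr_n$ and $\qtr_n$ are
Koszul, and found their Hilbert series. We give a short proof of this
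theorem. We bound the dimension of the quadratic dual from below by
mapping it to an exterior algebra on $n$ generators, and from above by
reading off leading terms of its relations. The bounds agree, so no
compatibility of relations has to be checked in degree three or higher.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two families of quadratic Lie algebras over $\QQ$
introduced in \cite{BEER}.

Fix $n\ge 1$ and write $[n]=\{1,\dots,n\}$. The quasitriangular Lie
algebra $\qtr_n$ has one generator $r_{ij}$ for each ordered pair of
distinct elements of $[n]$, subject to
\begin{equation}\label{cybe}
[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]=0,
\qquad [r_{ij},r_{kl}]=0.
\end{equation}
Here and below, different letters in a relation stand for different
indices. The triangular Lie algebra $\tr_n$ is the quotient of $\qtr_n$
by the relations $r_{ji}=-r_{ij}$.

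Theorem 3.1 of \cite{BEER}, recalled in Section 2, says that
$U(\tr_n)$ and $U(\qtr_n)$ are Koszul and gives their Hilbert series.
We prove it by working with the quadratic dual algebras, in three steps.

1. To each partition $L$ of $[n]$ into linearly ordered blocks we attach
a homomorphism from the dual of $U(\qtr_n)$ to $\Lambda(\QQ^n)$. It sends
the generator $x_{ij}$ to $e_j-e_i$ if $i$ precedes $j$ in $L$, and to
zero otherwise. These homomorphisms show that the dimension of the dual
is at least the number of such partitions.

2. We list some quadratic leading monomials of the ideal of relations.

3. We observe that the monomials avoiding this list and the partitions
$L$ are built by the same sequence of choices, so they are equally
numerous. Hence the ideal has a quadratic Gr\"obner basis, and the
theorem follows.

\begin{remark}
We know of two earlier proofs. Both use Gr\"obner bases in exterior
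algebras, as we do, and in both the main work is in the quasitriangular
case. The proof in \cite{BEER} changes the generators, filters the dual
algebra, and describes the associated graded algebra by means of
Orlik--Solomon algebras and two-step set partitions. It then returns to
the original algebra through a deformation theorem, whose hypothesis is a
computation in degrees $\le 3$. The proof of P.~Lee \cite{L} is the one
closest to ours. He obtains a basis of ``chain gangs'' by rewriting
directed graphs and checking that different rewritings agree, and
compares it with a basis of ``Up-Down forests'' using an identity between
Lah and Stirling numbers.

The presentation in Lemma \ref{pres} and the monomials $x_L$ below are
found in \cite{L}, and our standard monomials are a version of Lee's
forests. The simplification lies in Step 1, which replaces both the
rewriting analysis and the degree three computation by a few lines, and
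in the direct count of Step 3. Classical sources of the idea behind
Step 1 are indicated in Section \ref{dunkl}.
\end{remark}

\section{The Koszul property and the Hilbert series}

Here is the statement to be proved.

\begin{theorem}[\cite{BEER}]\label{main}
Let $\g$ be $\tr_n$ or $\qtr_n$.

(i) The algebra $U(\g)$ is Koszul.

(ii) Its Hilbert series is $1/P_\g(-t)$, where the polynomials $P_\g$ are
determined by
\[
1+\sum_{n\ge1}P_{\tr_n}(t)\frac{u^n}{n!}
   =\exp\frac{e^{tu}-1}{t},\qquad
1+\sum_{n\ge1}P_{\qtr_n}(t)\frac{u^n}{n!}
   =\exp\frac{u}{1-tu}.
\]

(iii) Explicitly,
\begin{align*}
P_{\tr_n}(t)&=\sum_{k=1}^n\frac{t^{n-k}}{k!}
   \sum_{i=0}^{k-1}(-1)^i\binom ki(k-i)^n,\\
P_{\qtr_n}(t)&=\sum_{p=0}^{n-1}\binom{n-1}{p}\frac{n!}{(n-p)!}\,t^p.
\end{align*}
\end{theorem}

The proof, which occupies Section 3, uses two general facts about Koszul
algebras. To state the second, let $E$ be the exterior algebra on a
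finite, totally ordered set of generators. A monomial is a product of
distinct generators, taken up to sign. We use the reverse lexicographic
order: of two monomials of the same degree, the smaller is the one
containing the least generator that occurs in only one of them. For a
homogeneous ideal $I\subset E$, the leading (largest) monomials of its
homogeneous elements span an ideal $\ini(I)$. The monomials outside
$\ini(I)$ form a basis of $E/I$.

\begin{enumerate}
\item[(K1)] A quadratic algebra $B$ is Koszul if and only if its
quadratic dual $B^!$ is, and then their Hilbert series satisfy
$H_B(t)H_{B^!}(-t)=1$ \cite[Chapter 2]{PP}.
\item[(K2)] If $\ini(I)$ is generated by monomials of degree two, then
$E/I$ is Koszul (\cite[Theorem 6.16]{Yu}; see also
\cite[Section 2.4]{MM}).
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to a count}

A \emph{list partition} of $[n]$ is a partition into nonempty blocks,
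together with a linear order on each block. It is \emph{increasing} if
every block carries its natural order. A \emph{link} is a pair $(i,j)$
such that $j$ comes immediately after $i$ in some block. Thus a list
partition with $d$ links has $n-d$ blocks. Let $\ell_n(d)$ be the number
of list partitions of $[n]$ with $d$ links, and $s_n(d)$ the number of
increasing ones.

\begin{lemma}\label{enum}
The polynomials $P_{\qtr_n}(t)=\sum_d\ell_n(d)t^d$ and
$P_{\tr_n}(t)=\sum_d s_n(d)t^d$ satisfy the formulas in parts (ii) and
(iii) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
A block of size $m$ has $m-1$ links and $m!$ orderings, one of them
increasing. By the exponential formula, the generating functions are
$\exp\sum_{m\ge1}t^{m-1}u^m$ and $\exp\sum_{m\ge1}t^{m-1}u^m/m!$, as in
(ii). To get a list partition with $p$ links, write $[n]$ in a row in any
order, cut the row at all but $p$ of its $n-1$ gaps, and forget the order
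of the $n-p$ pieces. So $\ell_n(p)=n!\binom{n-1}{p}/(n-p)!$. Finally,
$k!\,s_n(n-k)$ counts the surjections $[n]\to[k]$, and
inclusion--exclusion gives the remaining formula.
\end{proof}

Put $QA_n=U(\qtr_n)^!$ and $A_n=U(\tr_n)^!$. By (K1) and Lemma
\ref{enum}, it suffices to show that these algebras are Koszul, of
dimensions $\ell_n(d)$ and $s_n(d)$ in degree $d$. We shall use (K2) in
the following form.

\begin{lemma}\label{crit}
Let $I\subset E$ be a homogeneous ideal and $F$ a set of quadratic
monomials in $\ini(I)$. Call a monomial \emph{standard} if no member of
$F$ divides it, and let $N(d)$ be the number of standard monomials of
degree $d$. If $\dim(E/I)_d\ge N(d)$ for all $d$, then equality holds for
all $d$, and $E/I$ is Koszul.
\end{lemma}

\begin{proof}
Since $(F)\subset\ini(I)$, we have
$\dim(E/I)_d=\dim(E/\ini(I))_d\le\dim(E/(F))_d=N(d)$. The hypothesis
forces equality, so $\ini(I)=(F)$ and (K2) applies.
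\end{proof}

Recall also that if a Lie algebra $\g$ is presented by a space of
generators $V$ and a space of relations $R\subset\Lambda^2V$, then
$U(\g)^!=\Lambda(V^*)/(R^\perp)$, where $R^\perp\subset\Lambda^2V^*$ is
the annihilator of $R$. We write $x_{ij}$ for the generator dual to
$r_{ij}$.

\subsection{The quasitriangular case}

\begin{lemma}\label{pres}
The algebra $QA_n$ is the quotient of the exterior algebra on the
$x_{ij}$, $i\ne j$, by the ideal $I$ of relations
\begin{align}
x_{ij}x_{ji}&=0,\label{R0}\\
x_{ij}x_{ik}&=x_{ij}x_{jk}-x_{ik}x_{kj},\label{R1}\\
x_{ik}x_{jk}&=x_{ij}x_{jk}-x_{ji}x_{ik}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
The space $R$ is spanned by the elements $r_{ij}\wedge r_{kl}$ and
\[
y_{ijk}=r_{ij}\wedge r_{ik}+r_{ij}\wedge r_{jk}+r_{ik}\wedge r_{jk}.
\]
The basis vector $r_{ij}\wedge r_{jk}$ occurs in $y_{ijk}$ and in no
other relation. So an element of $R^\perp$ has no terms $x_{ij}x_{kl}$,
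its coefficients at $x_{ij}x_{ji}$, $x_{ij}x_{ik}$, $x_{ik}x_{jk}$ are
arbitrary, and they determine its coefficients at the $x_{ij}x_{jk}$.
Now $r_{ij}\wedge r_{ji}$ occurs in no relation, $r_{ij}\wedge r_{ik}$
occurs only in $y_{ijk}$ and $y_{ikj}$, with signs $+$ and $-$, and
$r_{ik}\wedge r_{jk}$ occurs only in $y_{ijk}$ and $y_{jik}$, with signs
$+$ and $-$. This gives \eqref{R0}, \eqref{R1} and \eqref{R2},
respectively.
\end{proof}

The next proposition is the heart of the proof. For a list partition $L$,
let $x_L$ be the product of the $x_{ij}$ over the links $(i,j)$ of $L$,
in any fixed order.

\begin{proposition}\label{lower}
The monomials $x_L$ are linearly independent in $QA_n$. In particular,
$\dim(QA_n)_d\ge\ell_n(d)$.
\end{proposition}

\begin{proof}
Fix $L$. Put $\theta_{ij}=1$ if $i$ and $j$ lie in one block of $L$ and
$i$ precedes $j$ (not necessarily immediately), and $\theta_{ij}=0$
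otherwise. Let $e_1,\dots,e_n$ be the standard basis of $\QQ^n$. We claim
that
\[
\varphi_L(x_{ij})=\theta_{ij}\,(e_j-e_i)
\]
defines a homomorphism $\varphi_L\colon QA_n\to\Lambda(\QQ^n)$. Relation
\eqref{R0} is clearly respected. Since $e_k-e_i=(e_j-e_i)+(e_k-e_j)$, we
have
\begin{equation}\label{area}
(e_j-e_i)(e_k-e_i)=(e_j-e_i)(e_k-e_j)=(e_k-e_i)(e_k-e_j).
\end{equation}
So \eqref{R1} and \eqref{R2} are respected provided that
\begin{equation}\label{heavi}
\theta_{ij}\theta_{ik}=\theta_{ij}\theta_{jk}+\theta_{ik}\theta_{kj},
\qquad
\theta_{ik}\theta_{jk}=\theta_{ij}\theta_{jk}+\theta_{ji}\theta_{ik}.
\end{equation}
The first identity says that $i$ precedes both $j$ and $k$ exactly when
the three lie in one block in the order $ijk$ or $ikj$. The second says
that $k$ follows both $i$ and $j$ exactly when they lie in one block in
the order $ijk$ or $jik$. This proves the claim.

Now let $L$ and $M$ both have $d$ links. If $\varphi_L(x_M)\ne0$, then
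each block of $M$ is contained in a block of $L$ and carries the induced
order. Both have $n-d$ blocks, so $M=L$. On the other hand,
$\varphi_L(x_L)\ne0$, because the vectors $e_j-e_i$ along the edges of
disjoint paths are linearly independent. Applying $\varphi_L$ to a linear
relation among the $x_M$ of degree $d$ thus shows that the coefficient of
$x_L$ is zero.
\end{proof}

Define the \emph{level} of $x_{ij}$ to be $\max(i,j)$. Order the
generators by level, and within level $k$ by
\[
x_{k1}<\dots<x_{k,k-1}<x_{1k}<\dots<x_{k-1,k}.
\]
Let $F$ consist of the following monomials:
\begin{enumerate}
\item[(a)] the products of two distinct generators of the same level;
\item[(b)] the products $z\,x_{jk}$, where $j<k$ and $z$ is a generator
of level $j$.
\end{enumerate}

\begin{lemma}\label{lead}
Every member of $F$ lies in $\ini(I)$.
\end{lemma}

\begin{proof}
(a) Consider level $k$. The product $x_{ik}x_{ki}$ lies in $I$. Up to
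sign, every other product is the left side of one of the following
instances of \eqref{R1} and \eqref{R2}, with $i,j<k$:
\begin{align*}
x_{ki}x_{kj}&=x_{ki}x_{ij}-x_{kj}x_{ji},\\
x_{ik}x_{kj}&=x_{ij}x_{jk}-x_{ij}x_{ik},\\
x_{ik}x_{jk}&=x_{ij}x_{jk}-x_{ji}x_{ik}.
\end{align*}
Each monomial on the right has a factor of level less than $k$, so the
left side is the leading monomial.

(b) Interchanging $j$ and $k$ in \eqref{R2} gives
$x_{ij}x_{kj}=x_{ik}x_{kj}-x_{ki}x_{ij}$. Adding this to \eqref{R1}, we
get
\[
x_{ij}\,(x_{jk}-x_{kj}-x_{ik}+x_{ki})=0.
\]
The bracket changes sign when $i$ and $j$ are interchanged, so it is
annihilated by $x_{ji}$ as well. If $i<j<k$, its largest generator is
$x_{jk}$. Hence $x_{ij}x_{jk}$ and $x_{ji}x_{jk}$ are leading monomials.
\end{proof}

\begin{lemma}\label{count}
There are exactly $\ell_n(d)$ standard monomials of degree $d$ for $F$.
\end{lemma}

\begin{proof}
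A standard monomial is built by choosing, for $k=1,\dots,n$ in turn, at
most one generator of level $k$. The only constraint is that $x_{jk}$,
$j<k$, is allowed only if nothing was chosen at level $j$. Likewise, a
list partition is built by inserting $k=1,\dots,n$ in turn. Suppose that
before step $k$ we have $d$ generators, respectively $d$ links. Then
$k-1-d$ of the earlier levels are unused, respectively there are $k-1-d$
blocks. The options at step $k$ are as follows.
\begin{center}
\begin{tabular}{l|l|c}
standard monomial & list partition & number\\ \hline
choose nothing & make $k$ a new block & $1$\\
choose $x_{jk}$, level $j<k$ unused & put $k$ at the end of a block
  & $k-1-d$\\
choose $x_{kj}$, any $j<k$ & put $k$ just before an entry & $k-1$
\end{tabular}
\end{center}
In both columns the first option preserves $d$ and the other two raise it
by one. So the two counts obey the same recursion, with the same initial
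values.
\end{proof}

Proposition \ref{lower} and Lemmas \ref{lead} and \ref{count} are the
hypotheses of Lemma \ref{crit}. We conclude:

\begin{corollary}\label{qcor}
The algebra $QA_n$ is Koszul, and $\dim(QA_n)_d=\ell_n(d)$.
\end{corollary}

\subsection{The triangular case}

When $r_{ji}=-r_{ij}$, the element $y_{ijk}$ is alternating in $i,j,k$.
So $\tr_n$ is presented by the generators $r_{ij}$ with $i<j$, the
relations $y_{ijk}$ with $i<j<k$, and the commutation relations in
\eqref{cybe}. No two of these relations have a term in common. Hence
$A_n$ is the exterior algebra on the $x_{ij}$, $i<j$, modulo
\begin{equation}\label{RT}
x_{ij}x_{ik}=x_{ij}x_{jk}=x_{ik}x_{jk}\qquad(i<j<k).
\end{equation}

\begin{proposition}\label{tcor}
The algebra $A_n$ is Koszul, and $\dim(A_n)_d=s_n(d)$.
\end{proposition}

\begin{proof}
Let $L$ be increasing and $i<j<k$. Each of $\theta_{ij}\theta_{ik}$,
$\theta_{ij}\theta_{jk}$, $\theta_{ik}\theta_{jk}$ equals $1$ exactly
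when $i,j,k$ lie in one block. By \eqref{area}, the formula for
$\varphi_L$ therefore defines a homomorphism on $A_n$. The last paragraph
of the proof of Proposition \ref{lower} then gives
$\dim(A_n)_d\ge s_n(d)$.

Order the generators as before. The first monomial in \eqref{RT} is the
smallest of the three, so the other two are leading monomials. They are
precisely the members of $F$ that involve only our present generators.
Delete the last row of the table in Lemma \ref{count}. Its first column
now builds the standard monomials in these generators, and its second
builds the increasing list partitions. So there are $s_n(d)$ standard
monomials of degree $d$, and Lemma \ref{crit} applies.
\end{proof}

Together with (K1) and Lemma \ref{enum}, Corollary \ref{qcor} and
Proposition \ref{tcor} prove all three parts of Theorem \ref{main}.
\qed

\begin{remark}
The argument works unchanged over any field. It also shows that the
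$x_L$ form a basis of $QA_n$, and that those with $L$ increasing form a
basis of $A_n$. By Koszulity, these algebras are the cohomology rings of
$\qtr_n$ and $\tr_n$.
\end{remark}

\subsection{Connection with Dunkl elements}\label{dunkl}

We end by explaining where $\varphi_L$ comes from; this is not needed for
the proof. The identities \eqref{heavi} are the relations of Varchenko
and Gelfand \cite{VG} among the Heaviside functions of the braid
arrangement. On the Lie algebra side, write
\[
\omega=\sum_{i\ne j}\varphi_L(x_{ij})\otimes r_{ij}
      =\sum_i e_i\otimes H_i,\qquad
H_i=\sum_{j\ne i}(\theta_{ji}r_{ji}-\theta_{ij}r_{ij}).
\]
The map $\varphi_L$ respects the relations of $QA_n$ if and only if
$\omega^2=0$ in $\Lambda(\QQ^n)\otimes U(\qtr_n)$, that is, if and only
if the $H_i$ commute. Up to sign, the $H_i$ are the Dunkl (or Gaudin)
elements of the blocks of $L$, whose commutativity is a well-known
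consequence of the classical Yang--Baxter equation \cite{FK,K}.
Proposition \ref{lower} is thus an instance of the familiar method of
detecting cohomology classes on abelian subalgebras.

\end{document}
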